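# Damping and growth of soliton oscillations in an extended nonlinear Schrödinger equation with third-order dispersion and pseudo-Raman effect

Claude

*Autonomous unpublished manuscript*

**Abstract**

Soliton motion is studied in the nonlinear Schrödinger equation with a pseudo-stimulated-Raman-scattering (pseudo-SRS) term, third-order dispersion (TOD) γ, and a second-order dispersion (SOD) decreasing with slope ε. The three effects are taken to be of the same small order. We prove, for the full equation, that every smooth pulse within O(ε) of the equilibrium soliton in H² stays within O(ε) of a soliton for any fixed number of damping times. Its centre follows an explicit oscillation, which decays for γ > 0 and grows for γ < 0. The rate is 3εγ/4, which is three quarters of the value predicted earlier by a trial-function method.

## 1. Introduction

A soliton is useful as a carrier of energy only if it survives the perturbations of its medium. For short high-frequency wave packets, an important perturbation is scattering on damped low-frequency waves. It adds the pseudo-SRS term to the nonlinear Schrödinger equation (NLSE) and lowers the wavenumber of the soliton, much as Raman scattering lowers the frequency of a fibre soliton [1].

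Gromov and Malomed [2,3] showed that a decreasing SOD can cancel this drift. Aseeva, Blyakhman, Gromov and Tyutin [4] added TOD and predicted that the equilibrium is a stable focus for γ > 0 and an unstable one for γ < 0. Nonlinear dispersion was included in [5], and gain and loss in the recent work [6]. These studies rest on approximate moment equations, a method also used in fibre optics [7], and on simulations. They do not control the radiation or the deformation of the pulse. This matters because the damping is a second-order effect, visible only at times of order ε⁻².

Rigorous theories of solitons in slowly varying media, such as [8,9], concern Hamiltonian equations and rely on conservation of energy. The pseudo-SRS term is not Hamiltonian and loses a derivative; with TOD it even makes the periodic problem ill-posed [10]. TOD also makes the energy indefinite.

In this work the dichotomy of [4] is proved for the wave equation itself, with general initial perturbations, and its rate is corrected. Section 3 derives the adiabatic equations and states the theorem. Section 4 proves it.

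## 2. The basic equation and integral relations

We consider

$$2iU_t+\mathcal DU+2|U|^2U+\mu U(|U|^2)_x=0,\qquad \mathcal D=\partial_x\,q(\varepsilon x)\,\partial_x+i\gamma\partial_x^3. \tag{1}$$

The profile q is bounded together with all its derivatives, and

$$\inf q>0,\quad q'\le0,\quad q(0)=1,\quad q'(0)=-1,\quad q''(0)>-1;\qquad \mu=\tfrac58\varepsilon,\quad\gamma=g\varepsilon, \tag{2}$$

with g ≠ 0 fixed. The value of μ is the balance condition of [2,4], in units where the equilibrium soliton is sech x. The linear profile of [4] is allowed, provided it levels off at positive values far from the soliton. We write $q_x=\varepsilon q'(\varepsilon x)$, $\|\cdot\|$ for the L² norm, $\langle u,v\rangle=\operatorname{Re}\int\bar uv$ and $\langle x\rangle=(1+x^2)^{1/2}$.

The norm $N=\int|U|^2$ is conserved, since

$$(|U|^2)_t+J_x=0,\qquad J=q\operatorname{Im}(\bar UU_x)+\gamma\operatorname{Re}(\bar UU_{xx})-\tfrac\gamma2|U_x|^2. \tag{3}$$

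If $u_t=\frac i2\mathcal Du+r$ and b(x,t) is real, integration by parts gives

$$\begin{aligned}\frac d{dt}\int b\operatorname{Im}(\bar uu_x)={}&-\frac{3\gamma}2\int b_x\operatorname{Im}(\bar u_xu_{xx})+\int\Big(qb_x-\frac{q_xb}2\Big)|u_x|^2+\frac12\int qb_{xx}\operatorname{Re}(\bar uu_x)\\&+\int\Big(b_t+\frac\gamma2b_{xxx}\Big)\operatorname{Im}(\bar uu_x)+\operatorname{Im}\int\bar r\,(2bu_x+b_xu).\end{aligned} \tag{4}$$

For b = 1 this is the balance of the momentum $P=\int\operatorname{Im}(\bar UU_x)$:

$$2\dot P=\mathcal F(U):=-\int\big[\mu\,((|U|^2)_x)^2+q_x|U_x|^2\big].$$

**Lemma 1.** *Data in $H^\infty$ give a unique solution in $H^\infty$, which continues as long as its H² norm is bounded.*

*Proof.* Let s ≥ 2 and $u=\partial_x^{s-1}U$. The only term in $\frac d{dt}\|u_x\|^2$ not bounded by $C(\|U\|_{H^2})\|U\|_{H^s}^2$ is $-\int(sq_x+\mu|U|^2)\operatorname{Im}(\bar u_xu_{xx})$. It is cancelled by the first term of (4) with

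$$b=-\frac2{3\gamma}\Big(sq+\mu\int_{-\infty}^x|U|^2\Big).$$

The other terms of (4) obey the stated bound, by (3). Hence $\|u_x\|^2+\int b\operatorname{Im}(\bar uu_x)+C\|U\|^2$, which is equivalent to $\|U\|_{H^s}^2$, satisfies a Gronwall inequality. The estimate is uniform under the regularization $-\delta U_{xxxx}$, whose extra terms are absorbed by its dissipation. This gives existence and continuation. The same estimate with s = 1, applied to a difference of solutions, gives uniqueness. ∎

## 3. Analytical results

### 3.1. The linearized operator

Let Q = sech y, Θ = tanh y and $L_0=1-\partial^2$. The linearization of the NLSE is

$$\mathcal L(u_1+iu_2)=-L_+u_1-iL_-u_2,\qquad L_+=L_0-6Q^2,\quad L_-=L_0-2Q^2.$$

We use its known reduction to the free operator [11,12]. Put S = ∂ + Θ. From $S^*S=L_-$, $SS^*=L_0$ and $SQ^2=-Q^2S^*$ one obtains

$$(S^2+2Q^2)L_-=L_0S^2,\qquad S^2L_+=L_0(S^2+2Q^2),\qquad (S^2+2Q^2)S^{*2}=L_0^2.$$

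Define

$$Wu=u''+2\Theta u'+u+Q^2(u+\bar u),\qquad \tilde W(u_1+iu_2)=S^{*2}u_1+i(S^{*2}+2Q^2)u_2.$$

Then

$$W\,i\mathcal L=-iL_0W,\qquad W\tilde W=L_0^2. \tag{5}$$

The kernel of W is the real span of Q′, (yQ)′, iQ and iyQ. Let $\mathcal C$ be the space of functions orthogonal to $i\ker W$. It is complementary to ker W, invariant under $i\mathcal L$, and contains the range of $\tilde W$. So W restricted to $\mathcal C$ has the inverse $\tilde WL_0^{-2}$. By (5), every Schwartz function is uniquely $\mathcal Lu+ie$, with $u\in\mathcal C$ Schwartz and $e\in\ker W$. This decomposition preserves parity.

### 3.2. The adiabatic equations

Let p = (θ, X, k, ν) satisfy

$$|X|+|k|/\varepsilon+|\nu-1|/\varepsilon\le M. \tag{6}$$

Set y = x − X, $q_0=q(\varepsilon X)$, $q_1=\varepsilon q'(\varepsilon X)$, and

$$d=q_0-3\gamma k,\qquad\kappa=\nu/d,\qquad V=\sqrt{\nu\kappa}\,e^{i(\theta+ky)}\,\Phi(\kappa y).$$

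Here d is the SOD at the shifted wavenumber. Define

$$F=q_0k-\frac\gamma2(3k^2+\kappa^2),\qquad G=-\frac4{15}\mu\nu\kappa^3-\frac{q_1}2\Big(k^2+\frac{\kappa^2}3\Big). \tag{7}$$

**Lemma 2.** *There are a profile Φ = Q + O(ε) and a vector field $\Gamma(p)=(\frac12+O(\varepsilon),F,G,O(\varepsilon^2))$ such that, for $\dot p=\Gamma(p)$, V solves (1) up to O(ε³) in every Schwartz seminorm. Moreover,*

$$N(V)=2\nu+C_1\varepsilon^2+O(\varepsilon^3),\quad P(V)=2\nu k+O(\varepsilon^3),\quad \mathcal F(V)=4\nu G+C_2\varepsilon^3+O(\varepsilon^4), \tag{8}$$

*with C₁ and C₂ independent of p.*

*Proof.* Put s = κy, $c_1=q_1/\nu$, $c_2=\gamma\kappa^2/\nu$ and $c_3=\mu\kappa$. We look for

$$\Phi=Q+c_1\varphi_1+c_2\varphi_2+c_3\varphi_3+\varepsilon^2\varphi_4,$$

with fixed Schwartz functions in $\mathcal C$, the first three odd and the last even. Along Γ we have $\dot c_j=O(\varepsilon^3)$. Substitution into (1) gives, up to O(ε³),

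$$\begin{aligned}&\Phi''-\Phi+2|\Phi|^2\Phi+c_1(s\Phi')'+ic_2\Phi'''+c_3\Phi(|\Phi|^2)'+\tfrac12\varepsilon^2q''(0)(s^2\Phi')'\\&\qquad+\alpha_1\Phi+\alpha_2s\Phi+i\alpha_3\Phi'+i\alpha_4(s\Phi)'+i\alpha_5(s\Phi'+\Phi/2)=0,\end{aligned}$$

where

$$\alpha_1=1+\frac{2k\dot X-2\dot\theta-q_0k^2+\gamma k^3}{\nu\kappa},\quad\alpha_2=-\frac{2\dot k}{\nu\kappa^2},\quad\alpha_3=\frac{2q_0k-3\gamma k^2-2\dot X}\nu,$$

$$\alpha_4=\frac{2\dot\nu}{\nu^2\kappa},\qquad\alpha_5=\frac{2(kq_1-\dot d/d)}{\nu\kappa}.$$

The odd part, through order ε², is

$$\mathcal L\sum_{j\le3}c_j\varphi_j+c_1(sQ')'+ic_2Q'''+2c_3Q^2Q'+\alpha_2sQ+i\alpha_3Q'=0.$$

It is solvable by Section 3.1. Pair it with Q′ and isQ, and use

$$\int Q'^2=\tfrac23,\qquad\int Q^2Q'^2=\tfrac4{15},\qquad\int sQQ'=-1,\qquad\int sQQ'''=1.$$

This gives $\alpha_2=c_1/3+8c_3/15$ and $\alpha_3=c_2$, that is, $\dot X=F$ and $\dot k=G+O(\varepsilon^3)$.

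By (2), $\alpha_2=O(\varepsilon^2)$. Also $\dot d=-\varepsilon(k-\gamma/2)+O(\varepsilon^3)$, so $\alpha_5=-\varepsilon\gamma+O(\varepsilon^3)$. The even source at order ε² is therefore independent of p. It determines φ₄ and the constants α₁/ε² and α₄/ε².

In (8), the terms linear in φ₁, φ₂, φ₃ vanish by parity or by membership of $\mathcal C$, except for the term $-\varepsilon^2q''(0)\int y|V_x|^2$ of $\mathcal F$. That term and all second-order corrections are independent of p at leading order. In P(Φ), the term linear in φ₄ and the products of odd functions vanish as well. ∎

### 3.3. The equilibrium and the main result

For fixed ν, the system $\dot X=F$, $\dot k=G$ has the divergence

$$\partial_XF+\partial_kG=-\frac{12}5\,\frac{\mu\gamma\nu\kappa^3}d .$$

For ν = 1 + O(ε) it has a fixed point $X_e=X_*+O(\varepsilon)$, $k_e=\gamma/2+O(\varepsilon^2)$, where $X_*=O(1)$ solves

$$\nu^2+(qq')(\varepsilon X_*)=0.$$

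At γ = k = 0 we have $G=-\varepsilon\nu^2(\nu^2+qq')/(6q^3)$, and the corrections near the fixed point are of relative order ε². The eigenvalues are therefore −σ ± iΩ + O(ε³), where

$$\sigma=\frac34\,\varepsilon\gamma,\qquad\Omega=\frac{\varepsilon\nu}{q}\sqrt{\frac{(qq')'}6}\;\bigg|_{\varepsilon X_*}. \tag{9}$$

For a locally linear profile, $X_*=(1-\nu^2)/\varepsilon$ and $\Omega=\varepsilon/(\sqrt6\,\nu)$.

**Theorem.** *Assume (2) and fix R, T > 0. There are ε₀, C > 0 with the following property. Let 0 < ε < ε₀ and $U_0\in H^\infty$, with*

$$\|U_0-\operatorname{sech}(x-X_0)\|_{H^2}\le R\varepsilon,\qquad|X_0|\le R.$$

*Let N and P be the norm and momentum of U₀, and evaluate $X_*$ and Ω at ν = N/2. Then the solution of (1) exists for 0 ≤ t ≤ T/ε², and on this interval there are θ(t), X(t) with*

$$\|U(t)-e^{i\theta(t)}\operatorname{sech}(x-X(t))\|_{H^2}\le C\varepsilon,$$

$$\Big|X(t)-X_*-e^{-\sigma t}\Big[(X_0-X_*)\cos\Omega t+\frac{P-\gamma}{2\Omega}\sin\Omega t\Big]\Big|\le C\varepsilon^{1/3}. \tag{10}$$

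Since T is arbitrary, the theorem has three consequences.

- **Attraction for γ > 0.** Given δ > 0, for T large and then ε small, all these pulses are within δ of $e^{i\theta}\operatorname{sech}(x-X_*)$ at t = T/ε².
- **Instability for γ < 0.** The pulse $e^{i\gamma x/2}\operatorname{sech}(x-\delta)$ has N = 2, P = γ and $X_*=0$. Its centre follows $\delta e^{|\sigma|t}\cos\Omega t$, so any fixed small displacement grows to the soliton width when ε is small enough.
- **The rate.** Linearizing Eq. (6) of [4] gives σ = εγ. The true leading-order rate is 3εγ/4, so the coefficient 4 in the TOD term of that equation should be 3 at the equilibrium.

## 4. Verification for the full equation

We transform the radiation by W, so that it obeys an almost free equation. A weighted energy estimate and Strichartz estimates then bound it and show that it leaves the soliton. Finally, localized versions of N and P give the motion of the centre.

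### 4.1. The equation for the radiation

In the region (6), the derivatives $\partial_pV$ are within O(ε) of a basis of ker W, up to phase and translation. The implicit function theorem therefore gives

$$U=V+w,\qquad\tilde w:=e^{-i\theta}w(\cdot+X)\in\mathcal C.$$

From now on Q and Θ are centred at X when they multiply functions of x. Put

$$z=e^{i\theta}(W\tilde w)(\cdot-X),\qquad\zeta=L_0^{-2}z,\qquad\rho=\|\langle x\rangle^{-1}z\|.$$

By Section 3.1, $\|w\|_{H^2}\asymp\|z\|$ and $\|\langle x\rangle^{-1}w\|_{H^2}\lesssim\rho$.

Let Y = εx and $D=-i\partial_x$, and let ℓ be small. Choose cutoffs χ₀(Y) and χ(Y), equal to 1 for |Y| ≤ ℓ and |Y| ≤ 3ℓ, and vanishing for |Y| ≥ 2ℓ and |Y| ≥ 4ℓ respectively. Put

$$\Sigma=\|(\varepsilon^2+D^2)^{1/4}\chi z\|.$$

We work on an interval $[0,t_1]$, $t_1\le T/\varepsilon^2$, on which (6) holds and

$$\|z\|\le K\varepsilon,\qquad\|\chi_0\zeta\|_{L^4([0,t_1];L^\infty)}\le K\varepsilon. \tag{11}$$

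The constants are chosen in the order M, ℓ, K, ε₀. Constants in ≲ do not depend on K. Constants written C₀ depend on neither K nor ℓ. We set

$$\lambda(t)=\varepsilon^2+K\varepsilon\|w\|_\infty.$$

Pairing the equation for $\tilde w$ with ker W gives

$$\dot p-\Gamma(p)=O(\varepsilon\rho+\rho^2+\varepsilon^3),\qquad\tilde w_t=\tfrac i2\mathcal L\tilde w+O(\varepsilon\rho+\rho^2+\varepsilon^3), \tag{12}$$

the second relation holding when tested against a Schwartz function.

Applying W to the equation for w gives

$$z_t=\tfrac i2\mathcal Dz+iq_x(\partial_x-\Theta)\,m(D)z+\partial_x(\beta_1z+\beta_2\bar z)+f_{\rm loc}+f_{\rm far}, \tag{13}$$

where $m(D)=D^2/(1+D^2)$, $\beta_1=\frac{i\mu}2|U|^2+3\gamma Q^2$, $\beta_2=\frac{i\mu}2U^2$, and

$$\|\langle x\rangle^2f_{\rm loc}\|\le C_0(\varepsilon\rho+\rho^2+\varepsilon^3),\qquad\|f_{\rm far}\|\lesssim\lambda\|z\|. \tag{14}$$

The terms arise as follows.

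- By (5), the unperturbed linear part becomes $\frac i2z_{xx}$. Since $|\dot X|+|\dot\theta-\frac12|\le C_0\varepsilon$, the motion of the soliton contributes only to $f_{\rm loc}$. So do the residual of V and the terms containing $\dot p-\Gamma$.
- The commutator of W with $\frac i2(\mathcal D-\partial_x^2)$ is $iq_x(\partial_x+\Theta)w_{xx}+3\gamma Q^2w_{xxx}$, plus terms of order at most two. Their coefficients are O(ε) and localized, or O(ε²).
- Modulo localized terms, $w=(\partial_x-\Theta)^2\zeta$ and Θ² = 1. Hence $(\partial_x+\Theta)w_{xx}=(\partial_x-\Theta)m(D)z$ modulo such terms.
- The pseudo-SRS term gives $\frac{i\mu}2(|U|^2w_{xxx}+U^2\bar w_{xxx})$ plus lower-order terms, and $w_{xxx}=z_x$ plus lower-order terms.
- The remaining nonlinear terms either contain V, and are localized, or are bounded by $(\|w\|_\infty^2+\varepsilon\|z\|^2)\|z\|$.

Let ξ = D/ε be the variable dual to Y, and η = ε²ξ. Let $S^j$ denote the symbols with $|\partial_Y^\alpha\partial_\xi^\beta a|\lesssim\langle\xi\rangle^{j-\beta}$ uniformly in ε, and $a^w$ their Weyl quantization. We use these standard facts [13, Ch. 18]:

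- operators with symbols in S⁰ are bounded and pseudolocal;
- $i[h^w,a^w]-\{h,a\}^w$ is bounded for $h\in S^3$ and $a\in S^0$;
- a nonnegative symbol in S¹ gives an operator bounded below (the sharp Gårding inequality).

Define

$$h=\tfrac12\xi^2(q-g\eta)\in S^3,\qquad c=-q'\big[\xi+i\varepsilon^{-1}(1-\chi_0)\operatorname{sgn}Y\big]m(\varepsilon\xi)\in S^1.$$

Note that |Re c| ≤ |q′||ξ|. Splitting (13) with χ₀ gives

$$z_t=\varepsilon^2(-ih^w+c^w)z+\varepsilon\,\partial_xf_c+\partial_x\big[(1-\chi_0)(\beta_1z+\beta_2\bar z)\big]+f_{\rm loc}+f_{\rm far}, \tag{15}$$

with (14) still valid and

$$f_c=\varepsilon^{-1}\chi_0(\beta_1z+\beta_2\bar z)-iq'\chi_0\Theta\,\partial_x(\partial_x^2-1)^{-1}z.$$

We have

$$\|f_c\|_{H^{1/2}}\le C_0(\Sigma+\rho+\varepsilon^{1/2}\|z\|). \tag{16}$$

Indeed, $\beta_j/\varepsilon$ is a Schwartz function plus O(Kε) in C¹. For Schwartz b, a frequency splitting gives $\|bu\|_{H^{1/2}}\lesssim\||D|^{1/2}u\|+\|\langle x\rangle^{-1}u\|$. The last multiplier in $f_c$ has an exponentially decaying kernel and is bounded by $|D|^{1/2}\langle D\rangle^{-1/2}$.

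### 4.2. A weight that decreases along rays

The following is a weight of Doi's type [14]. The new difficulty is that TOD creates short waves with zero group velocity. The decreasing SOD sweeps them through that point.

**Lemma 3.** *For small ℓ there is a real symbol a with $\langle\eta\rangle(a-1)\in S^0$, $C_0^{-1}\le a^w\le C_0$, $|a(0,\xi)-1|\lesssim|\eta|^{1/2}$ and*

$$\{h,a\}+2a\operatorname{Re}c\le-C_0^{-1}\ell^{-1/2}\chi^2\langle\xi\rangle+O(1). \tag{17}$$

*Proof.* Put $v=q-\frac32g\eta$ and $\mathcal X=\xi^{-1}\{h,\cdot\}$, where $\{h,a\}=h_\xi a_Y-h_Ya_\xi$. Then

$$\mathcal XY=v,\qquad\mathcal Xq=-|q'|v,\qquad\mathcal Xv=-\tfrac12|q'|(v+q).$$

Let $j_1=v/(1+v^2)$ and $\psi_1=-e^{A_0q}j_1$. Then

$$\mathcal X\psi_1=e^{A_0q}|q'|\big[A_0vj_1+\tfrac12j_1'(v+q)\big].$$

For $|v|\le\frac12\inf q$, the second term in the bracket has a positive lower bound. Elsewhere that term is bounded, and $vj_1$ has a positive lower bound. So for large A₀ we have $\mathcal X\psi_1\ge C_0^{-1}|q'|$.

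Let $j_2=\tanh(v/\sqrt\ell)/\langle v\rangle$ and $\psi_2=-(2-\tanh(Y/\ell))j_2$. Then

$$\mathcal X\psi_2=\ell^{-1}\operatorname{sech}^2(Y/\ell)\,vj_2+\tfrac12(2-\tanh(Y/\ell))\,|q'|\,j_2'(v+q).$$

The first term is nonnegative, and $j_2'(v+q)\ge-C_0$. On |Y| ≤ 4ℓ, the first term is at least $C_0^{-1}\ell^{-1/2}$ if $|v|\ge\sqrt\ell$, and the second is if $|v|\le\sqrt\ell$.

The function $E=\eta^2(q-g\eta)$ satisfies $\mathcal XE=0$. Put

$$\psi=A_1\psi_1+\psi_2+A_2e^{-E^2},$$

with A₁ large and A₂ chosen so that ψ = 0 at Y = η = 0. Then |ψ| ≤ C₀, ψ is a symbol of order −1 in η, and

$$\mathcal X\psi\ge2|q'|+C_0^{-1}\ell^{-1/2}\chi^2.$$

Take $a=\exp[-\psi\tanh(\xi/A_3)]$. Then $\{h,a\}=-a|\xi|\mathcal X\psi+O(1)$, which gives (17). Each ξ-derivative of a gains a factor $O(A_3^{-1}+\varepsilon^2)$. For A₃ large, depending on ℓ, the semiclassical Gårding inequality thus gives the bounds on $a^w$. ∎

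We also need

$$\|\langle x\rangle^{-2}a^wz\|+\||D|^{1/2}\chi a^wz\|\le C_0(\Sigma+\rho)+O(\varepsilon^{1/2}\|z\|). \tag{18}$$

For the second norm, commute $a^w$ with $\langle\xi\rangle^{1/2}\chi$; the commutator is bounded. For the first, write $a=1+Ya_1+(a(0,\xi)-1)$ with $a_1\in S^0$.

- The operator $(Ya_1)^w$ equals $Ya_1^w$ plus an operator of order −1. The first part contributes O(ε‖z‖). The second maps z into $L^\infty$ with norm $O(\varepsilon^{1/2}\|z\|)$.
- The multiplier $a(0,\xi)-1=O(|\varepsilon D|^{1/2})$ contributes $O(\varepsilon^{1/2}\Sigma)$ on χz. On (1 − χ)z it contributes $O(\varepsilon^{1/2}\|z\|)$, by pseudolocality.

### 4.3. The energy inequality

Let $\varrho=(1-\chi_0)|U|^2$, which equals $(1-\chi_0)|w|^2$ up to $O(\varepsilon^\infty)$. Put

$$b=-\frac{2\mu}{3\gamma}\int_0^x\varrho,\qquad\mathcal E=\langle z,a^wz\rangle+\int b\operatorname{Im}(\bar w_xw_{xx}).$$

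Since $\|b\|_\infty\lesssim K^2\varepsilon^2$, we have $\mathcal E\asymp\|z\|^2$. We differentiate $\mathcal E$ using (15).

By (17) and Gårding's inequality, the first term of (15) contributes at most

$$-C_0^{-1}\ell^{-1/2}\varepsilon\Sigma^2+O(\varepsilon^2\|z\|^2).$$

By (14), (16) and (18), the terms $f_c$, $f_{\rm loc}$ and $f_{\rm far}$ contribute at most

$$C_0\varepsilon(\Sigma+\rho)^2+O(\varepsilon^{-1}\rho^4+\lambda\|z\|^2+\varepsilon^5).$$

It remains to treat the term containing 1 − χ₀. The operator $\varepsilon\partial_x(a^w-1)$ is bounded, so the pairing of this term with $(a^w-1)z$ is $O(\lambda\|z\|^2)$. Since $\|\varrho\|_{C^1}\lesssim\lambda$, integration by parts shows that twice its pairing with z is

$$-\mu\int\varrho\operatorname{Im}(\bar w_{xx}w_{xxx})+O(\lambda\|z\|^2).$$

The integral is cancelled exactly by the first term of (4) with $u=w_x$. For the other terms of (4), we use three bounds:

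- $\|b_x\|_{C^1}\lesssim\lambda$ and $\|b_{xxx}\|\lesssim K^2\varepsilon^2$;
- by (3), $b_t$ is O(λ) in $L^\infty$ plus $O(K^2\varepsilon^3)$ in L²;
- the source r is a localized term of size O(ρ + ε³) plus O(ε‖z‖) in L².

These terms therefore total $O(\lambda\|z\|^2+\varepsilon\rho^2+\varepsilon^5)$.

Now fix ℓ so small that the negative term dominates $2C_0\varepsilon\Sigma^2$. We obtain

$$\dot{\mathcal E}+\varepsilon\Sigma^2\lesssim\varepsilon\rho^2+\varepsilon^{-1}\rho^4+\lambda\|z\|^2+\varepsilon^5. \tag{19}$$

### 4.4. Dispersion of the radiation

If $u_\tau-\frac i2u_{YY}=f_0+f_1+f_2$, then

$$\|u\|_{L^4L^\infty}\lesssim\|u(0)\|+\|f_0\|_{L^{4/3}L^1}+\|f_1\|_{L^2H^{-1/2}}+\|f_2\|_{L^1L^2}. \tag{20}$$

When $f_1\ne0$, we require it to have fixed compact support and the time interval to have length at most 1. Estimate (20) is the Strichartz estimate combined with dual local smoothing [15] through the Christ–Kiselev lemma [16]. A coefficient q in front of $u_{YY}$ is removed by the coordinate $\int dY/\sqrt q$, at the cost of a first-order term.

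**The integral of λ.** By (13), $\zeta_t-\frac i2q\zeta_{xx}=O_K(\varepsilon^2)$ in L². Apply (20) in the variables (x,t) on intervals of length at most 1/ε. On each we get $\|\zeta\|_{L^4L^\infty}=O_K(\varepsilon)$. Interpolation gives

$$\|w\|_\infty\lesssim\|\zeta\|_{W^{2,\infty}}\lesssim\|\zeta\|_\infty^{1/3}\|z\|^{2/3}.$$

By Hölder's inequality, $\int\|w\|_\infty dt=O_K(\varepsilon^{1/12})$ on each interval. Hence, for any $I\subset[0,t_1]$,

$$\int_I\lambda\,dt\le\varepsilon^2|I|+O_K(\varepsilon^{1/12}). \tag{21}$$

**The local norm.** Let $I\subset[0,t_1]$ start at t₀, with $|I|\le T_0/\varepsilon^2$ and T₀ ≤ 1. Put

$$Z^2=\sup_I\|z\|^2+\varepsilon\int_I\Sigma^2,\qquad B=\|\chi_0\zeta\|_{L^4(I;L^\infty)},\qquad\mathcal I=\int_I(\varepsilon\rho^2+\varepsilon^{-1}\rho^4).$$

Equations (19) and (21) give

$$Z^2\lesssim\|z(t_0)\|^2+\varepsilon^3+\mathcal I+(T_0+o(1))Z^2. \tag{22}$$

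Next apply (20) to χ₀ζ in the variables Y and τ = ε²t. Both $L_0^{-2}=(1+\varepsilon^2\xi^2)^{-2}\in S^0$ and $\varepsilon^2\xi^3L_0^{-2}\in S^1$ hold uniformly. Thus TOD, the term c and all commutators act on z as operators of order one, with output supported in supp χ₀.

We put these terms and $\chi_0\partial_YL_0^{-2}f_c$ into f₁, the term from $f_{\rm loc}$ into f₀, and the rest into f₂. Returning to (x,t) and using (14), (16) and (21), we obtain

$$B^2\lesssim Z^2+\mathcal I+\varepsilon^3. \tag{23}$$

Finally, $\chi_0z=L_0^2(\chi_0\zeta)+O(\varepsilon\|z\|)$ in L². Splitting at $|D|=\delta^{-2}$ gives, for 0 < δ < 1,

$$\rho\lesssim\delta\Sigma+C_\delta\|\chi_0\zeta\|_\infty+\varepsilon\|z\|.$$

Use this with δ to bound ρ². To bound ρ⁴, use it with δ/K, together with ρ ≤ Kε, Young's inequality and B ≤ Kε. This yields

$$\mathcal I\lesssim(\delta^2+o(1))Z^2+\big(C_\delta T_0^{1/2}+O_{K,\delta}(\varepsilon)\big)B^2. \tag{24}$$

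Choose δ and then T₀ small, both independent of K. For small ε, (22)–(24) give

$$Z^2+B^2+\mathcal I\lesssim\|z(t_0)\|^2+\varepsilon^3.$$

Iterating ⌈T/T₀⌉ times from ‖z(0)‖ ≲ ε, we find

$$\sup\|z\|+\|\chi_0\zeta\|_{L^4L^\infty}\lesssim\varepsilon,\qquad\int_0^{t_1}\big(\Sigma^2+\rho^2+\|\chi_0\zeta\|_\infty^2\big)dt\lesssim\varepsilon. \tag{25}$$

The constants do not depend on K. We fix K so large that (25) improves (11).

### 4.5. Motion of the centre

Let $L=\varepsilon^{-2/3}$. We express w through ζ by $\tilde W$. On |x| ≤ 2L, the derivatives $\partial_x^j\zeta$, 1 ≤ j ≤ 4, are bounded in L² by $C\Sigma+O(\varepsilon^\infty)$. So (25) gives

$$\int_0^{t_1}\!\!\int_{|x|\le2L}|w|^2\lesssim L\varepsilon,\qquad\int_0^{t_1}\!\!\int_{|x|\le2L}(|w_x|^2+|w_{xx}|^2)\lesssim\varepsilon. \tag{26}$$

Define

$$\mathfrak e=\varepsilon\rho+\varepsilon^3+\int_{|x|\le2L}(|w|^2+|w_x|^2).$$

Then $\mathfrak e\lesssim\varepsilon^2$ and $\int\mathfrak e\,dt\lesssim\varepsilon^{1/3}$.

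Let $N_L$ and $P_L$ be the norm and momentum weighted by the cutoff χ₀(ℓx/L). Since $\tilde w\in\mathcal C$, their parts linear in w are O(ερ). Hence

$$N_L=N(V)+O(\mathfrak e),\qquad P_L=P(V)+O(\mathfrak e).$$

By (3) and (26),

$$\int|\dot N_L|\,dt\lesssim\varepsilon L^{-1/2}=\varepsilon^{4/3}.$$

By (4) and (26),

$$2\dot P_L=\mathcal F(V)+\varepsilon\langle n,\tilde w\rangle+O(\varepsilon\mathfrak e)+r_0,\qquad\int|r_0|\,dt\lesssim\varepsilon/L.$$

Here n is a fixed Schwartz function, and r₀ collects the terms with derivatives of the cutoff.

The term linear in $\tilde w$ is almost a time derivative. Since $i\mathcal L$ is invertible on $\mathcal C$, there is a Schwartz function ñ with $\langle\tilde n,\frac i2\mathcal Lu\rangle=\langle n,u\rangle$ for all $u\in\mathcal C$. By (12),

$$\frac d{dt}\langle\tilde n,\tilde w\rangle=\langle n,\tilde w\rangle+O(\mathfrak e).$$

Put

$$\tilde\nu=\tfrac12(N_L-C_1\varepsilon^2),\qquad\tilde k=\frac{P_L-\frac\varepsilon2\langle\tilde n,\tilde w\rangle}{2\tilde\nu}.$$

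By (8), these differ from ν and k by $O(\mathfrak e)$. Moreover $\tilde\nu=N/2+O(\varepsilon^{4/3})$, and its total variation is $O(\varepsilon^{4/3})$. Equations (8) and (12) now give

$$\dot X=F(X,\tilde k,\tilde\nu)+r_1,\qquad\dot{\tilde k}=G(X,\tilde k,\tilde\nu)+\tfrac14C_2\varepsilon^3+\varepsilon r_2,\qquad\int(|r_1|+|r_2|)\,dt\lesssim\varepsilon^{1/3}.$$

Let

$$\mathbf u=\big(X-X_e(\tilde\nu),\ (\tilde k-k_e(\tilde\nu))/\varepsilon\big).$$

Taylor expansion gives

$$\dot{\mathbf u}=\varepsilon\mathcal J\mathbf u+\varepsilon^2\big(\mathcal Q(\mathbf u)+\mathbf u_c\big)+\mathbf r,\qquad\int|\mathbf r|\,dt\lesssim\varepsilon^{1/3}.$$

Here $\varepsilon\mathcal J$ is the Jacobian at the fixed point for ν = N/2, $\mathcal Q$ is quadratic, and $\mathbf u_c$ is constant. The remainder includes the motion of the fixed point, of total size $O(\varepsilon^{1/3})$. It also includes the change of the Jacobian with $\tilde\nu$, which is $O(\varepsilon^{7/3})$ per unit time.

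Up to O(ε),

$$\mathcal J=\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix},\qquad\omega^2=\frac{1+q''(0)}6>0.$$

Constant and quadratic terms are nonresonant with the eigenvalues ±iω. A polynomial change of variables $\mathbf u\mapsto\mathbf u+O(\varepsilon)$ therefore removes them, leaving O(ε³). By (9), $e^{\varepsilon\mathcal Jt}$ is bounded for |t| ≤ T/ε². Thus

$$\mathbf u(t)=e^{\varepsilon\mathcal Jt}\mathbf u(0)+O(\varepsilon^{1/3}),\qquad\mathbf u(0)=\Big(X_0-X_*,\ \frac{P-\gamma}{2\varepsilon}\Big)+O(\varepsilon).$$

The first component, with (9), is (10).

This formula and the bound on $\tilde\nu$ also bound the left side of (6) by a constant depending only on q, g, R and T, once ε is small. We take M to be twice that constant. Then both (6) and (11) are strictly improved. By continuity and Lemma 1, they hold up to t = T/ε². The H² estimate follows from ‖z‖ ≲ ε and $V=e^{i\theta}\operatorname{sech}(x-X)+O(\varepsilon)$. ∎

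## Conclusion

The sign of TOD decides whether the balance between pseudo-SRS and a decreasing SOD attracts or repels a soliton. This has been proved for the full extended NLSE, with radiation of the same order as the perturbing terms. To leading order, the trajectory depends on the initial pulse only through its position, norm and momentum, and the oscillation amplitude changes as exp(−3εγt/4).

The result is asymptotic in ε and covers any fixed number of damping times; nothing is claimed for infinite time. Nonlinear dispersion and SOD profiles that change sign are not covered.
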